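\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Logarithmic dimension]{Logarithmic dimension of the exceptional
set for the $t$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
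\keywords{$t$-adic Littlewood conjecture; logarithmic Hausdorff measure;
Mahler equations}
\subjclass[2020]{11J61, 11K55}

\begin{abstract}
We prove that, over every finite field of odd characteristic, the
counterexamples to the $t$-adic Littlewood conjecture form a set of
infinite logarithmic Hausdorff dimension. We also bound this dimension
from below for a fixed approximation constant, and extend the result to
the $P(t)$-adic conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field and $\FF_q((t^{-1}))$ the field of Laurent
series in $t^{-1}$, with the absolute value $|\Theta|=q^{\deg\Theta}$.
The \emph{fractional part} $\fp{\Theta}$ is the sum of the terms of
$\Theta$ of negative degree. It lies in the compact metric space
$\II:=t^{-1}\FF_q[[t^{-1}]]$. For a polynomial $Q=t^kN$ with
$N(0)\neq0$, put $|Q|_t:=q^{-k}$. To each series $\Theta$ we attach the
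constant
\[
c(\Theta):=\inf_{0\neq Q\in\FF_q[t]}|Q|\,|Q|_t\,|\fp{Q\Theta}|.
\]
The \emph{$t$-adic Littlewood conjecture} states that $c(\Theta)=0$ for
all $\Theta$, and
\[
E:=\{\Theta\in\II\mid c(\Theta)>0\}
\]
is called its \emph{exceptional set}. For $A>0$, let $\HH_A$ be the
Hausdorff measure with respect to the gauge
$h_A(r):=(\log(1/r))^{-A}$. The \emph{logarithmic dimension} of a set $X$
is
\[
\dim_{\log}X:=\inf\{A>0\mid\HH_A(X)=0\}\in[0,\infty].
\]

The conjecture goes back to de Mathan and Teuli\'e \cite{MT}, who posed
it together with the $p$-adic Littlewood conjecture for real numbers.
The real conjecture is open, and its exceptional set has Hausdorff
dimension zero by Einsiedler and Kleinbock \cite{EK}. Over finite fields,
the first counterexample was found by Adiceam, Nesharim and Lunnon
\cite{ANL} in characteristic three. Further characteristics were treated
in \cite{GR} and \cite{AB}, and Lai and Sprang \cite{LS} proved that
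$E\neq\emptyset$ for every odd $q$.

Recently, Badziahin, Pavlenkov and Zorin \cite{BPZ} studied how large
these exceptional sets must be. They proved that each of them has
logarithmic dimension at least one if it is nonempty. For the real
conjecture, they asked whether nonemptiness implies positive
$\HH_A$-measure for some $A>1$, or even for every $A>1$. For odd $q$,
they obtained the unconditional bound
\begin{equation}\label{eq:BPZ}
\dim_{\log}E\geq\frac{q-1}{2}\log_2(q-1).
\end{equation}
Thus the function field version of the question ``for every $A$''
remained open for every $q$. For $q=3$, where \eqref{eq:BPZ} gives one,
so did the question ``for some $A>1$''.

The purpose of this article is to settle the function field version in
odd characteristic: we show that $\dim_{\log}E=\infty$. Our argument is a
descent along $t\mapsto t^2$ in which quadratic non-residues prevent
cancellation. This principle comes from \cite{LS}, and the use of
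independent parameters at all dyadic scales comes from \cite{BPZ}. In
\cite{BPZ}, one step of the construction adds a rational function whose
poles are square roots of non-residues of $\FF_q$. There are finitely
many such steps, which is why \eqref{eq:BPZ} is finite. We instead divide
by polynomials $F(t^2)$ of arbitrary degree, and follow the quality of
each rational approximation by an exact recursion. For details, see
Theorems \ref{theorem:main} and \ref{theorem:cantor}. We do not answer
the question for real numbers or in characteristic two, where it is
unknown whether there is any exception at all.

The article is arranged as follows. Section \ref{section:def} contains
the definitions and an example. The main results are collected in Section
\ref{section:main} and proved in Section \ref{section:proof}. In Section
\ref{section:application} we apply them to the $P(t)$-adic conjecture.

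\section{Definition and Notation}\label{section:def}

From now on $q$ is odd, $m$ is a positive integer and $\NN=\ZZ_{\geq0}$.
We put $\deg0=-\infty$ and $h_A(0)=0$. The gauge $h_A$ is increasing on
$[0,1)$, and $\diam\II=q^{-1}<1$. For $X\subset\II$,
\[
\HH_A(X)=\lim_{\delta\to0}\,\inf\Bigl\{\sum_ih_A(\diam U_i)\Bigm|
X\subset\bigcup_iU_i,\ \diam U_i\leq\delta\Bigr\}.
\]
The \emph{odd part} of a series $f$ is $f^-:=(f(t)-f(-t))/2$. It consists
of the terms of odd degree, so $\deg f^-\leq\deg f$. A rational function
has odd part zero if and only if it lies in $\FF_q(t^2)$.

\begin{definition}
Let $\rho\in\FF_q(t)$, and write its denominator in lowest terms as
$t^kN$ with $N(0)\neq0$. We define the \emph{weight} of $\rho$ by
\[
w(\rho):=k+2\deg N,
\]
and the \emph{gap} of $\rho$ with respect to $\Theta\in\II$ by
\[
\Delta(\Theta,\rho):=-\deg(\Theta-\rho)-w(\rho)\in\ZZ\cup\{\infty\}.
\]
\end{definition}

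\begin{definition}
Let $F,G\in\FF_q[t]$, and write $G=G_0(t^2)+tG_1(t^2)$. We say that
$(F,G)$ is an \emph{admissible pair of size $m$} if the following hold:
\begin{enumerate}
\item $F$ is monic of degree $m$, and $\deg G<2m$.
\item $\pi(t^2)$ is irreducible for each irreducible factor $\pi$ of $F$.
\item $G_1$ and $F$ are coprime.
\end{enumerate}
Let $\DD_m$ be the finite set of these pairs, and put
$A(m):=\log_2\#\DD_m$.
\end{definition}

Note that (2) implies $F(0)\neq0$. For $a=(F,G)\in\DD_m$, define a map
$\Phi_a:\II\to\II$ by
\[
\Phi_a(\Theta):=\frac{\Theta(t^2)+G(t)}{F(t^2)}.
\]
It takes values in $\II$ by (1). For $\Theta\neq\Theta'$ we have
\begin{equation}\label{eq:double}
2m-\deg\bigl(\Phi_a(\Theta)-\Phi_a(\Theta')\bigr)
=2\bigl(2m-\deg(\Theta-\Theta')\bigr).
\end{equation}

\begin{definition}
Let $\ba=(a_0,a_1,\ldots)\in\DD_m^{\NN}$. The compact sets
$\Phi_{a_0}\circ\cdots\circ\Phi_{a_j}(\II)$ are nested, and their
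diameters tend to zero by \eqref{eq:double}. We denote their common point
by $\Theta_\ba$, and put
\[
C_m:=\{\Theta_\ba\mid\ba\in\DD_m^{\NN}\}.
\]
\end{definition}

By construction,
\begin{equation}\label{eq:self}
\Theta_{(a_0,a_1,\ldots)}=\Phi_{a_0}\bigl(\Theta_{(a_1,a_2,\ldots)}\bigr).
\end{equation}

\begin{example}\label{ex:one}
The admissible pairs of size one are $(t-\zeta,\,xt+y)$, where $\zeta$ is
a non-square in $\FF_q$, $x\in\FF_q^\times$ and $y\in\FF_q$. Hence
$\#\DD_1=q(q-1)^2/2$. For $q=3$ we get $A(1)=\log_26$.
\end{example}

\begin{definition}
The \emph{orbit closure} $K(\Theta)$ of $\Theta\in\II$ is the closure of
$\{\fp{t^k\Theta}\mid k\in\NN\}$ in $\II$.
\end{definition}

\section{Main Results}\label{section:main}

Our first theorem determines the logarithmic dimension of $E$.

\begin{theorem}\label{theorem:main}
Let $q$ be odd. Then $\HH_A(E)=\infty$ for every $A>0$. In particular,
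$\dim_{\log}E=\infty$.
\end{theorem}

It is a consequence of the following description of the sets $C_m$.

\begin{theorem}\label{theorem:cantor}
For every $m\geq1$, we have the following:
\begin{enumerate}
\item $c(\Theta)\geq q^{-2m}$ for all $\Theta\in C_m$.
\item $0<\HH_{A(m)}(C_m)<\infty$.
\item $3m\log_2q-\log_2(5m)\leq A(m)\leq3m\log_2q$.
\end{enumerate}
\end{theorem}

Together with Example \ref{ex:one}, this gives a bound for each fixed
constant.

\begin{cor}\label{cor:level}
For every $m\geq1$,
\[
\dim_{\log}\{\Theta\in\II\mid c(\Theta)\geq q^{-2m}\}
\geq3m\log_2q-\log_2(5m).
\]
For $m=1$, this dimension is at least $\log_2(q(q-1)^2/2)$.
\end{cor}

\begin{remark}
The family behind \eqref{eq:BPZ} is shown in \cite{BPZ} to satisfy
$c(\Theta)\geq q^{-2(q-1)}$. For the same constant, Corollary
\ref{cor:level} gives a bound which is asymptotically six times
\eqref{eq:BPZ} as $q\to\infty$.
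\end{remark}

The general lower bound of \cite{BPZ} comes from a single orbit closure.
Our last theorem shows that no orbit starting in $C_m$ gives more than
that bound.

\begin{theorem}\label{theorem:orbit}
If $\Theta\in C_m$, then $0<\HH_1(K(\Theta))<\infty$.
\end{theorem}

\section{Proofs of Main Results}\label{section:proof}

We use two standard facts, both immediate from the definition of $\HH_A$.
First, if $\HH_B(X)>0$ and $0<A<B$, then $\HH_A(X)=\infty$. Second, let
$\nu$ be a Borel probability measure with $\nu(X)=1$. If there is a
constant $C$ such that $\nu(U)\leq Ch_A(\diam U)$ for all closed
$U\subset\II$, then $\HH_A(X)>0$ (the mass distribution principle).

\subsection{Proof of Theorem \ref{theorem:cantor} (1)}

\begin{lemma}\label{lemma:gap}
If $\Delta(\Theta,\rho)\leq d$ for all $\rho\in\FF_q(t)$, then
$c(\Theta)\geq q^{-d}$.
\end{lemma}

\begin{proof}
Let $Q=t^kN$ with $N(0)\neq0$, and put
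$\rho:=(Q\Theta-\fp{Q\Theta})/Q$. The denominator of $\rho$ divides $Q$,
so $w(\rho)\leq k+2\deg N$. Hence
\[
|Q|\,|Q|_t\,|\fp{Q\Theta}|=q^{k+2\deg N}|\Theta-\rho|
\geq q^{-\Delta(\Theta,\rho)}\geq q^{-d}.\qedhere
\]
\end{proof}

In the next two lemmas we fix $a=(F,G)\in\DD_m$, $\Theta'\in\II$ and
$\rho\in\FF_q(t)$, and put
\[
\Theta:=\Phi_a(\Theta'),\qquad\tilde\rho:=F(t^2)\rho-G.
\]
Then
\begin{equation}\label{eq:difference}
F(t^2)(\Theta-\rho)=\Theta'(t^2)-\tilde\rho.
\end{equation}

\begin{lemma}\label{lemma:odd}
If $\tilde\rho\notin\FF_q(t^2)$, then $\Delta(\Theta,\rho)\leq2m$.
\end{lemma}

\begin{proof}
Let $t^kN$ be the denominator of $\rho$, where $N(0)\neq0$. Then
$t^kN\tilde\rho$ is a polynomial. Hence
$t^kN(t)N(-t)\tilde\rho^{\,-}$ is a polynomial, and it is nonzero by the
assumption. So $\deg\tilde\rho^{\,-}\geq-w(\rho)$. The odd part of the
right hand side of \eqref{eq:difference} is $-\tilde\rho^{\,-}$.
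Therefore
\[
2m+\deg(\Theta-\rho)\geq\deg\tilde\rho^{\,-}\geq-w(\rho).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:even}
If $\tilde\rho=\rho'(t^2)$ with $\rho'\in\FF_q(t)$, then
\[
w(\rho)=2w(\rho')+4m,\qquad
\Delta(\Theta,\rho)=2\Delta(\Theta',\rho')-2m.
\]
\end{lemma}

\begin{proof}
Write $\rho'=M/Q$ in lowest terms. Then
\begin{equation}\label{eq:fraction}
\rho=\frac{R}{Q(t^2)F(t^2)},\qquad R:=M(t^2)+G(t)Q(t^2).
\end{equation}
Let us show that this fraction is in lowest terms. A B\'ezout identity
for $M$ and $Q$ shows that $M(t^2)$ and $Q(t^2)$ are coprime. Hence $R$
is coprime to $Q(t^2)$.

By admissibility, every irreducible factor of $F(t^2)$ has the form
$\pi(t^2)$ for an irreducible factor $\pi$ of $F$. Assume that $\pi(t^2)$
divides $R$. Since $\pi(t^2)$ is invariant under $t\mapsto-t$, it also
divides
\[
R^-=tG_1(t^2)Q(t^2).
\]
It divides neither $t$ nor $G_1(t^2)$, the latter because $G_1$ is
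coprime to $F$. So it divides $Q(t^2)$, which contradicts the previous
paragraph.

Thus \eqref{eq:fraction} is in lowest terms. Since $F(0)\neq0$, we get
$w(\rho)=2w(\rho')+4m$. By \eqref{eq:difference},
\[
-\deg(\Theta-\rho)=-2\deg(\Theta'-\rho')+2m.
\]
Subtracting the formula for $w(\rho)$ gives the formula for $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cantor} (1)]
By Lemma \ref{lemma:gap}, it suffices to show that
$\Delta(\Theta,\rho)\leq2m$ for all $\Theta\in C_m$ and
$\rho\in\FF_q(t)$. Suppose not. Among all pairs
$(\Theta,\rho)\in C_m\times\FF_q(t)$ with $\Delta(\Theta,\rho)>2m$,
choose one with $w(\rho)$ minimal. By \eqref{eq:self},
$\Theta=\Phi_a(\Theta')$ for some $a\in\DD_m$ and $\Theta'\in C_m$. Lemma
\ref{lemma:odd} implies that $\tilde\rho=\rho'(t^2)$ for some
$\rho'\in\FF_q(t)$. Then Lemma \ref{lemma:even} gives
$\Delta(\Theta',\rho')>2m$ and $w(\rho')<w(\rho)$, which contradicts the
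minimality.
\end{proof}

\subsection{Proofs of Theorem \ref{theorem:cantor} (2), (3) and Theorem
\ref{theorem:main}}

\begin{lemma}\label{lemma:count}
$q^{3m}/(5m)\leq\#\DD_m\leq q^{3m}$.
\end{lemma}

\begin{proof}
There are $q^m$ monic polynomials of degree $m$ and $q^{2m}$ polynomials
of degree less than $2m$. This gives the upper bound.

Let $x$ be one of the $(q^m-1)/2$ non-squares in $\FF_{q^m}$. Let $\pi$
be its minimal polynomial over $\FF_q$ and $d:=\deg\pi$, so that $d$
divides $m$. Since $x$ is not a square in $\FF_q(x)$, a square root of
$x$ has degree $2d$ over $\FF_q$. Hence $\pi(t^2)$ is irreducible, and
$F:=\pi^{m/d}$ satisfies the conditions on $F$ for admissibility. Each
such $F$ arises from at most $m$ elements $x$. For each $F$ there are
$q^m$ choices of $G_0$ and $q^m-q^{m-d}\geq\frac23q^m$ choices of $G_1$.
Therefore
\[
\#\DD_m\geq\frac{q^m-1}{2m}\cdot\frac23q^{2m}
\geq\frac{2q^{3m}}{9m}\geq\frac{q^{3m}}{5m}.\qedhere
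\]
\end{proof}

\begin{lemma}\label{lemma:separate}
Let $a,a'\in\DD_m$ be distinct. Then, for all $\Theta,\Theta'\in\II$,
\[
\deg\bigl(\Phi_a(\Theta)-\Phi_{a'}(\Theta')\bigr)\geq1-4m.
\]
\end{lemma}

\begin{proof}
Write $a=(F,G)$ and $a'=(F',G')$. The odd part of the difference is
\[
\frac{t\cdot(G_1F'-G_1'F)(t^2)}{F(t^2)F'(t^2)}.
\]
If it is nonzero, then its degree is at least $1-4m$, and we are done.
Otherwise $G_1/F=G_1'/F'$. Both fractions are in lowest terms with monic
denominators, so $F=F'$. Then $G-G'$ is a nonzero polynomial. Hence the
difference
\[
\frac{G-G'+\Theta(t^2)-\Theta'(t^2)}{F(t^2)}
\]
has degree at least $-2m\geq1-4m$.
\end{proof}

\begin{lemma}\label{lemma:metric}
Let $\ba,\bb\in\DD_m^{\NN}$ be distinct, and let $j$ be the least index
with $a_j\neq b_j$. Then
\[
q^{-6m\cdot2^j}\leq|\Theta_\ba-\Theta_\bb|\leq q^{-2^j}.
\]
\end{lemma}

\begin{proof}
Put $\lambda:=2m-\deg(\Theta_\ba-\Theta_\bb)$. If $j=0$, then
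$2m+1\leq\lambda\leq6m-1$ by \eqref{eq:self} and Lemma
\ref{lemma:separate}. In general, applying \eqref{eq:double} $j$ times,
we obtain
\[
2^j(2m+1)\leq\lambda\leq2^j(6m-1).
\]
Hence $2^j\leq\lambda-2m\leq6m\cdot2^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cantor} (2) and (3)]
Assertion (3) is Lemma \ref{lemma:count}. To prove (2), put $A:=A(m)$, so
that $\#\DD_m=2^A>1$.

Fixing $a_0,\ldots,a_{j-1}$ divides $C_m$ into $2^{jA}$ subsets. Each has
diameter at most $q^{-2^j}$ by Lemma \ref{lemma:metric}. Since
$2^{jA}h_A(q^{-2^j})=(\log q)^{-A}$ for all $j$, we have
$\HH_A(C_m)<\infty$.

By Lemma \ref{lemma:metric}, the map $\ba\mapsto\Theta_\ba$ is continuous
and injective. Let $\nu$ be the image of the uniform product measure on
$\DD_m^{\NN}$, and let $U\subset\II$ be closed. If $U\cap C_m$ has at
most one point, then $\nu(U)=0$. Otherwise, let $j$ be the least index at
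which two sequences representing points of $U\cap C_m$ differ. Then
$\nu(U)\leq2^{-jA}$, and $\diam U\geq q^{-6m\cdot2^j}$ by Lemma
\ref{lemma:metric}. Hence
\[
\nu(U)\leq(6m\log q)^A\,h_A(\diam U).
\]
The mass distribution principle gives $\HH_A(C_m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Given $A>0$, choose $m$ with $A(m)>A$ by Theorem \ref{theorem:cantor}
(3). Then $\HH_A(C_m)=\infty$ by (2), and $C_m\subset E$ by (1).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:orbit}}

Here we show that the coefficient sequence of each $\Theta\in C_m$ has
few distinct blocks.

\begin{lemma}\label{lemma:D}
There exists $D\in\FF_q[t]$ with $D(0)\neq0$ such that $D(t)F(t^2)$
divides $D(t^2)$ for all $(F,G)\in\DD_m$.
\end{lemma}

\begin{proof}
Write $\prod_{d=1}^m(q^d-1)=2^eL$ with $L$ odd, and put
$D:=\prod_{i=0}^e(t^{2^iL}-1)^m$. Then
\[
\frac{D(t^2)}{D(t)}=Z^m,\qquad Z:=\frac{t^{2^{e+1}L}-1}{t^L-1}.
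\]
The polynomial $F(t^2)$ is a product of at most $m$ irreducible
polynomials $\pi(t^2)$, so it suffices to show that each of them divides
$Z$. Let $\zeta$ be a root of $\pi(t^2)$. Since $\zeta^2$ is nonzero and
has degree at most $m$ over $\FF_q$, we have $\zeta^{2^{e+1}L}=1$. If
$\zeta^L=1$, then $\zeta$ is a power of $\zeta^2$, which contradicts the
irreducibility of $\pi(t^2)$. Hence $Z(\zeta)=0$.
\end{proof}

\begin{lemma}\label{lemma:blocks}
There is a constant $C=C(q,m)$ such that, for all $\Theta\in C_m$ and
$j\in\NN$, the coefficient sequence of $\Theta$ contains at most $2^jC$
distinct blocks of length $2^j$.
\end{lemma}

\begin{proof}
Take $D$ as in Lemma \ref{lemma:D}. Put $u:=\deg D$, and choose $T\geq1$
such that $D$ divides $t^T-1$. Let $\Theta=\Theta_\ba$ with
$a_i=(F^{(i)},G^{(i)})$, and put
\[
\Psi_i:=\frac{\Theta_{(a_i,a_{i+1},\ldots)}}{D},\qquad
U_i:=\frac{D(t^2)}{D(t)F^{(i)}(t^2)}.
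\]
Then $U_i$ is a polynomial of degree at most $u$, and \eqref{eq:self}
becomes
\[
\Psi_i=U_i\cdot\Bigl(\Psi_{i+1}(t^2)+\frac{G^{(i)}}{D(t^2)}\Bigr).
\]
Since $D(t)$ divides $D(t^2)$, induction on $j$ gives
\begin{equation}\label{eq:iterate}
\Theta=W_j\,\Psi_j(t^{2^j})+\frac{V_j}{D(t^{2^j})},
\end{equation}
where $V_j$ is a polynomial and $W_j:=D\prod_{i<j}U_i(t^{2^i})$ has
degree at most $2^ju$.

Consider the block of coefficients of $t^{-n},\ldots,t^{-n-2^j+1}$, where
$n\geq1$. The denominator of the second term in \eqref{eq:iterate}
divides $t^{2^jT}-1$. So the contribution of this term depends only on
$n$ modulo $2^jT$. The contribution of the first term depends only on $n$
modulo $2^j$ and on the list of coefficients of $t^{-i}$ in $\Psi_j$ with
\[
n\leq2^ji<n+2^j(u+1).
\]
This list has length $u+1$. Hence we may take $C=Tq^{u+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:orbit}]
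By Lemma \ref{lemma:blocks}, $K(\Theta)$ is covered by at most $2^jC$
balls of diameter at most $q^{-2^j}$. Hence
$\HH_1(K(\Theta))\leq C/\log q$. On the other hand,
\cite[Theorem 3.1]{BPZ} states that $\HH_1(K(\Theta))>0$ for every
$\Theta\in E$, and $C_m\subset E$ by Theorem \ref{theorem:cantor} (1).
\end{proof}

\section{Application}\label{section:application}

Let $P\in\FF_q[t]$ be irreducible of degree $d$. For $Q=P^kM$ with
$P\nmid M$, put $|Q|_P:=|P|^{-k}$, and define
\[
c_P(\Theta):=\inf_{0\neq Q\in\FF_q[t]}|Q|\,|Q|_P\,|\fp{Q\Theta}|,\qquad
E_P:=\{\Theta\in\II\mid c_P(\Theta)>0\}.
\]
Thus $E_P$ is the exceptional set for the \emph{$P(t)$-adic Littlewood
conjecture}. We need two known operations on counterexamples. The
substitution $t\mapsto P$ is due to Robertson \cite{R}, and the addition
of a prefix is used in \cite{BPZ}. We include the proofs.

\begin{lemma}\label{lemma:operations}
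Let $\Theta\in\II$.
\begin{enumerate}
\item $c_P(\Theta(P))\geq c(\Theta)^d$.
\item $c_P(t^{-\ell}(W+\Theta))\geq q^{-\ell}c_P(\Theta)$ for
$W\in\FF_q[t]$ and $\ell\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q=P^kM$ with $P\nmid M$, and write
$M=\sum_{i=0}^{d-1}t^iM_i(P)$ with $M_i\in\FF_q[t]$. Put
$\Gamma_i:=\fp{t^kM_i\Theta}$. Each $t^i\Gamma_i(P)$ has negative degree,
so
\[
\fp{Q\Theta(P)}=\sum_{i=0}^{d-1}t^i\Gamma_i(P).
\]
In both sums, the degrees of the nonzero terms are distinct modulo $d$.
Hence, for any $i$ with $M_i\neq0$,
\[
|Q|\,|Q|_P\,|\fp{Q\Theta(P)}|=|M|\,|\fp{Q\Theta(P)}|
\geq(|M_i|\,|\Gamma_i|)^d.
\]
Since $|M_i|\geq|t^kM_i|\,|t^kM_i|_t$, the right hand side is at least
$c(\Theta)^d$.

(2) Every series $f$ satisfies $|\fp{t^\ell f}|\leq q^\ell|\fp{f}|$.
Apply this to $f=Qt^{-\ell}(W+\Theta)$, for which
$\fp{t^\ell f}=\fp{Q\Theta}$.
\end{proof}

\begin{proposition}\label{prop:P}
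Let $q$ be odd, $P$ irreducible, and $U\subset\II$ a nonempty open set.
Then $\HH_A(E_P\cap U)=\infty$ for every $A>0$.
\end{proposition}

\begin{proof}
Choose $\ell$ and a polynomial $W$ with $\deg W<\ell$ such that
$t^{-\ell}(W+\II)\subset U$. Put $g(\Theta):=t^{-\ell}(W+\Theta(P))$. By
Lemma \ref{lemma:operations}, $g(E)\subset E_P\cap U$. We have
\[
|g(\Theta)-g(\Theta')|=q^{-\ell}|\Theta-\Theta'|^d,
\]
and $h_A(q^{-\ell}r^d)/h_A(r)\to d^{-A}$ as $r\to0$. Hence
$\HH_A(g(E))=d^{-A}\HH_A(E)$, which is infinite by Theorem
\ref{theorem:main}.
\end{proof}

\begin{remark}
It is suggested in \cite{BPZ} that the real conjecture might be proved by
obtaining incompatible lower and upper bounds for its exceptional set
with respect to one gauge. By Theorem \ref{theorem:main}, a proof that
this set has $\HH_A$-measure zero, for any $A$, cannot carry over to
function fields of odd characteristic.
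\end{remark}

\begin{remark}
If $q$ is even, then $\pi(t^2)$ is a square for every $\pi\in\FF_q[t]$.
So there are no admissible pairs, and our construction says nothing about
the conjecture in characteristic two.
\end{remark}

\end{document}
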